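\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Online Proportional Apportionment via Pairwise Accounts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When seats are apportioned in one election after another, rounding errors accumulate. Cembrano, Correa, Griesbach, and Verdugo proved that, with $n$ parties, an online method can keep the cumulative error of every party at most $(n-1)/2$, and strictly below $1$ when $n=3$, and that no smaller constant can be guaranteed. We give a short, elementary proof of their theorem.

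For the upper bound, every two parties keep an account. An election is rounded by transfers between two parties at a time, and each transfer can be directed so that their account stays within $1/2$. A party has $n-1$ accounts, which gives the bound; it is strict for all $n\ge 3$. For the lower bound, we combine their two-party elections with the classical sum-of-squares potential. The accounts also yield the guarantee for the greedy method, and a randomized method that is proportional in expectation and always errs by less than $\max\{1,n-2\}$.
\end{abstract}

\section{Introduction}

\emph{Apportionment} is the task of dividing a whole number of seats among parties whose entitlements are fractional. In a single election, the basic requirement is the \emph{quota} axiom, under which every entitlement is rounded to a neighboring integer~\cite{BY}. When elections are repeated, this is not enough, since the same party may be rounded down every time. One would like the total number of seats of each party to stay near its total entitlement.

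Cembrano, Correa, Griesbach, and Verdugo~\cite{CCGV} study this goal \emph{online}: the seats of each election are assigned for good before the next votes are known. A small example shows how errors can then be forced to grow. Three parties compete for one seat per election. The first election has shares $(1/2,1/2,0)$, and party~$1$, say, wins it. The second has shares $(3/4,0,1/4)$. The seat must go to party~$1$ or party~$3$, and the winner ends up $3/4$ of a seat above its total entitlement in either case.

The main theorem of \cite{CCGV} says that an adversary can push the error arbitrarily close to $(n-1)/2$, and no further. The upper bound is proved there for a greedy method. The proof sorts the errors, follows the average of the $\ell$ largest for every $\ell$, and refutes a counterexample that is minimal in both time and index. It is then repeated for negative errors and refined to obtain a strict inequality for three parties. The lower bound is an induction on the number of parties, whose step invokes the hypothesis inside a loop; a second induction shows that the loop terminates.

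\subsection{Our Contribution}

We prove the whole theorem (Theorem~\ref{thm:main}) from first principles, in about one page.

\paragraph{Pairwise accounts and the upper bound.}
We write the error of each party as a sum of $n-1$ balances, one with every other party, and keep each balance within $1/2$. To round an election, we repeatedly pick two parties with fractional shares and move as much as possible from one to the other. The amounts that can be moved in the two directions add up to at most $1$, so one of them fits into the account (Lemma~\ref{lem:ledger}). This inequality replaces the analysis of sorted averages. It handles both signs and any number of seats at once, and a small perturbation makes the bound strict for every $n\ge 3$.

\paragraph{A potential and the lower bound.}
The adversary always holds an election between the two parties whose errors are closest. While all errors are at most $(n-1)/2-\varepsilon$, each such election raises the sum of their squares by at least $\varepsilon/(n-1)$, which cannot go on forever. No recursion is needed. Both ingredients are known: the election is the \emph{splitter} of~\cite{CCGV}, and the pigeonhole and potential argument is that of Ajtai et al.~\cite{AANRSW}.

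\paragraph{Greedy and randomized methods.}
We add two consequences, neither of which is used for Theorem~\ref{thm:main}. The greedy method preserves our invariant and so has the same guarantee (Proposition~\ref{prop:greedy}). From this we obtain, for every $n$, a randomized method that is proportional in expectation and errs by less than $\max\{1,n-2\}$ (Theorem~\ref{thm:random}). The case $n\le 3$ is the second theorem of~\cite{CCGV}. We have not seen the case $n\ge4$ elsewhere.

\subsection{Further Related Work}

With one seat per election, the model is the version with arbitrary shares of the \emph{carpool problem} of Fagin and Williams~\cite{FW}. For that version, the optimality of the greedy method and the tight bound $(n-1)/2$ go back to Coppersmith et al.~\cite{CNPTW}; see also the account of Liu and Reis~\cite{LR}. Mneimneh and Farhat~\cite{MF} give a linear upper bound with several seats per step. We know \cite{CNPTW,MF} only through their stated results, and we claim no priority for the lower-bound argument. The upper-bound proof in \cite{CCGV} adapts one by Adler et al.~\cite{ABFGGP}. Sums of the largest errors also drive the recent analysis of greedy carpooling by Bansal et al.~\cite{BPSS}.

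The closest precedent for our upper bound is the \emph{local greedy} rule for carpools of two people with equal shares~\cite{AANRSW,Naor}. There, each pair takes turns driving, which gives the bound $(n-1)/2$ immediately. Ajtai et al.\ reduce general carpools to pairs at the cost of a factor~$2$. The transfer we use is the step of pivotal sampling~\cite{DT}, also known from dependent rounding~\cite{Sri} and pipage rounding~\cite{AS}. Our observation is that, if an account chooses the direction of this step, the pairwise argument extends to arbitrary shares and numbers of seats with no loss.

For randomized methods, the case of two parties follows from systematic sampling~\cite{Gri,NSW}. The case of three is proved in~\cite{CCGV} by checking eight types of flow network. In a scheduling setting, He~\cite{He} observes that means and quota constraints determine the joint law of two counts and their sum, and uses this to run a flow decomposition online. That idea offers another short route to three parties, but the law is no longer unique for four.

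\section{Instances, Roundings, and Online Methods}\label{sec:model}

We use the model of~\cite{CCGV}. The parties are $[n]=\{1,\dots,n\}$, where $n\ge2$.\footnote{With a single party, all votes and errors are zero, and the upper and lower bounds are both trivial.} We write $e_i$ for the $i$th unit vector and $\|\cdot\|$ for the Euclidean norm. Integer parts of entitlements are awarded automatically, so a \emph{vote vector} is a vector $v\in[0,1)^n$ with integer sum; this sum is the number of seats at stake. An \emph{$n$-dimensional instance} is a sequence $v^1,v^2,\dots$ of vote vectors.

Let $y\in[0,1]^n$ have integer sum. An entry of $y$ is \emph{fractional} if it lies in $(0,1)$. A \emph{rounding} of $y$ is a vector $a\in\{0,1\}^n$ that has the same sum as $y$ and agrees with $y$ on all entries that are not fractional. Thus a rounding of a vote vector hands out the right number of seats, at most one to each party and none to a party without votes.

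An \emph{online apportionment method} chooses a rounding $a^t$ of $v^t$ in every step $t$, as a function of $(V^{t-1},A^{t-1},v^t)$, where
\[
V^t=v^1+\dots+v^t,\qquad A^t=a^1+\dots+a^t,\qquad V^0=A^0=0.
\]
The \emph{surplus} vector is $s^t=A^t-V^t$. The method is \emph{$\alpha$-proportional} on an instance if $|s^t_i|\le\alpha$ for all $t\ge1$ and $i\in[n]$, and \emph{strictly} $\alpha$-proportional if all these inequalities are strict. It satisfies \emph{global quota} if always $A^t_i\in\{\lfloor V^t_i\rfloor,\lceil V^t_i\rceil\}$. As $A^t_i$ is an integer, this is the same as strict $1$-proportionality.

\section{Deterministic Methods and Pairwise Accounts}\label{sec:det}

This section proves the main theorem of Cembrano et al.~\cite[Theorem~1]{CCGV}, with strictness extended from $n=3$ to all $n\ge3$.

\begin{theorem}\label{thm:main}
Let $n\ge2$.
\begin{enumerate}[label=\normalfont(\roman*)]
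\item Some online apportionment method is $\frac{n-1}{2}$-proportional on all $n$-dimensional instances, and strictly so if $n\ge3$. In particular, it is strictly $1$-proportional if $n=3$.
\item For every $\varepsilon>0$, each online apportionment method fails to be $\big(\frac{n-1}{2}-\varepsilon\big)$-proportional on some $n$-dimensional instance. If the parties are renamed in order of surplus after each step, one instance works for all methods.
\end{enumerate}
\end{theorem}

Part (ii) spells out the conventions under which \cite{CCGV} speaks of a single hard instance: votes may react to earlier allocations, and parties are kept sorted by surplus. Some such convention is necessary, because an offline solution for a fixed sequence with fixed names could be built into the method. Part (i), together with part (ii) for $\varepsilon=1/2$, gives the threshold for global quota.

\begin{corollary}[\cite{CCGV}]
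Global quota can be guaranteed online exactly when $n\le3$.
\end{corollary}

\paragraph{The account method.}
A \emph{ledger} for $s\in\RR^n$ is a real $n\times n$ matrix $x$ such that
\[
x_{ji}=-x_{ij},\qquad |x_{ij}|\le\tfrac12,\qquad s_i=\sum_{k\ne i}x_{ik}\qquad\text{for all }i,j\in[n],
\]
where for $n\ge3$ we require $|x_{ij}|<\frac12$. One may read $x_{ij}$ as the amount that party $i$ owes party $j$. We call $s$ \emph{balanced} if it has a ledger. The zero vector is balanced, and every balanced vector satisfies
\begin{equation}\label{eq:bound}
|s_i|\le\frac{n-1}{2}\quad\text{for all }i\in[n],\text{ with strict inequality if }n\ge3.
\end{equation}

\begin{lemma}\label{lem:ledger}
Let $s$ be balanced and let $y\in[0,1]^n$ have integer sum. Then $y$ has a rounding $a$ such that $s+a-y$ is balanced.
\end{lemma}

\begin{proof}
We use induction on the number of fractional entries of $y$. If there are none, take $a=y$. Otherwise, since the sum is an integer, there are at least two, say $y_i$ and $y_j$. The largest amounts that can be moved from $j$ to $i$ and from $i$ to $j$ without leaving $[0,1]^n$ are, respectively,
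\[
p=\min\{1-y_i,\,y_j\}>0\qquad\text{and}\qquad q=\min\{y_i,\,1-y_j\}>0.
\]
Let $x$ be a ledger for $s$. Then
\[
(x_{ij}+p)+(x_{ji}+q)=p+q\le(1-y_i)+y_i=1,
\]
so, exchanging $i$ and $j$ if necessary, we may assume that $x_{ij}+p\le\frac12$. Put
\[
y'=y+p(e_i-e_j),\qquad s'=s+p(e_i-e_j).
\]
Add $p$ to $x_{ij}$ and subtract it from $x_{ji}$. This gives a ledger for $s'$, unless $n\ge3$ and the new $x_{ij}$ is exactly $\frac12$. In that event, take a third party $k$, decrease $x_{ij},x_{jk},x_{ki}$ by a small $\eta>0$, and increase $x_{ji},x_{kj},x_{ik}$ by $\eta$. No row sum changes, and all inequalities are strict again.

Hence $s'$ is balanced. Since $y'_i=1$ or $y'_j=0$, the vector $y'$ has fewer fractional entries than $y$. By induction, it has a rounding $a$ for which $s'+a-y'=s+a-y$ is balanced. We changed only fractional entries of $y$ and kept its sum, so $a$ is also a rounding of $y$.
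\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
In step $t$, choose the lexicographically first rounding $a^t$ of $v^t$ for which $s^{t-1}+a^t-v^t$ is balanced, or the first of all roundings if there is no such choice. This rule depends only on $A^{t-1}-V^{t-1}$ and $v^t$. Since $s^0=0$, Lemma~\ref{lem:ledger} shows that every $s^t$ is balanced, and \eqref{eq:bound} applies.
\end{proof}

\paragraph{The adversary.}
The lower bound uses only the following two-party election, which is the splitter of~\cite{CCGV}.

\begin{lemma}\label{lem:split}
Suppose that parties $i\neq j$ have surpluses $m+\frac d2$ and $m-\frac d2$, where $0\le d<1$. Give them votes $\frac{1+d}2$ and $\frac{1-d}2$, respectively, and give all other parties no votes. Whatever the method does, their surpluses become $m+\frac12$ and $m-\frac12$ in some order, and $\|s\|^2$ grows by $\frac{1-d^2}{2}$.
\end{lemma}

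\begin{proof}
The two votes lie in $(0,1)$ and sum to $1$. Subtracting them leaves both parties at $m-\frac12$, and one of the two then gains the seat. Their contribution to $\|s\|^2$ goes from $2m^2+\frac{d^2}2$ to $2m^2+\frac12$, and no other surplus changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $\alpha=\frac{n-1}2-\varepsilon$; we may assume that $\alpha\ge0$. As long as all surpluses lie in $[-\alpha,\alpha]$, sort them and apply Lemma~\ref{lem:split} to the first consecutive pair with the smallest gap $d$. The $n-1$ gaps sum to at most $2\alpha$, so $d\le1-\frac{2\varepsilon}{n-1}$, and $\|s\|^2$ grows by
\[
\frac{1-d^2}{2}\ge\frac{1-d}{2}\ge\frac{\varepsilon}{n-1}.
\]
But $\|s\|^2\le n\alpha^2$ on $[-\alpha,\alpha]^n$. Hence some surplus leaves $[-\alpha,\alpha]$ within $n(n-1)\alpha^2/\varepsilon+1$ steps. From then on, repeat the vote vector $(\frac12,\frac12,0,\dots,0)$.

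By Lemma~\ref{lem:split}, the sorted surplus vectors up to this violation do not depend on the method. When parties are named by rank, the instance therefore does not depend on it either.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Relation to the greedy method.}
A method that stores its ledger can round each election with at most $n-1$ transfers. In fact, the ledger need not be computed at all. Call a rounding $g$ of $y$ \emph{greedy for $s$} if
\begin{equation}\label{eq:greedy}
s_j-y_j\le s_i-y_i\qquad\text{whenever $y_i$ and $y_j$ are fractional, $g_j=1$, and $g_i=0$.}
\end{equation}
The greedy method of~\cite{CCGV} is the one that picks, in each step, a rounding of $v^t$ that is greedy for~$s^{t-1}$.

\begin{proposition}\label{prop:greedy}
If $s$ is balanced and $g$ is a rounding of $y$ that is greedy for $s$, then $s+g-y$ is balanced. Hence the greedy method satisfies Theorem~\ref{thm:main}(i), however it breaks ties.
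\end{proposition}

The proof, in Appendix~\ref{app:greedy}, starts from the rounding of Lemma~\ref{lem:ledger} and moves one seat at a time toward $g$. Each move replaces two surpluses by weighted averages of them, which preserves balance.

\section{Randomized Methods and Minimum Variance}\label{sec:random}

A \emph{randomized} online method draws $a^t$ from a distribution on the roundings of $v^t$, which may depend on $A^{t-1}$ and on $v^1,\dots,v^t$. It is \emph{ex-ante proportional} if $\EE[a^t]=v^t$ in every step of every fixed instance. The formal definition in~\cite{CCGV} lets the distribution depend on past votes only through $V^{t-1}$. Our method has that form when $n\le3$.

\begin{theorem}\label{thm:random}
For every $n\ge2$, there is an ex-ante proportional online method that always satisfies $|s^t_i|<\max\{1,n-2\}$ for all $t$ and $i$. Global quota and ex-ante proportionality can be guaranteed together exactly when $n\le3$.
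\end{theorem}

\paragraph{The minimum-variance method.}
In step $t$, let $\mu$ be the law of $A^{t-1}$. It has finite support and is determined by the earlier votes. Consider all joint laws of a pair $(A,a)$ such that $A$ has law $\mu$, the vector $a$ is a rounding of $v^t$, and $\EE[a]=v^t$. Choose one that minimizes $\EE\|A+a\|^2$, breaking ties by a fixed rule. Then draw $a^t$ from the conditional law of $a$ given $A=A^{t-1}$. In this way $(A^{t-1},a^t)$ has the chosen joint law, so the method is ex-ante proportional.

To see that the minimum exists, note that the vector $y$ in the proof of Lemma~\ref{lem:ledger} lies between $y+p(e_i-e_j)$ and $y-q(e_i-e_j)$. By the same induction, $v^t$ is a convex combination of its roundings. Taking $a$ independent of $A$ shows that the compact set of feasible laws is nonempty.

\begin{lemma}\label{lem:difference}
Under the minimum-variance method, $\frac12(P-Q)$ is balanced for every $t\ge0$ and all $P,Q$ in the support of $A^t$.
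\end{lemma}

The idea is that each of two possible allocations must be a greedy rounding of their average, since otherwise they could trade a seat and lower the variance. Proposition~\ref{prop:greedy} then applies. Appendix~\ref{app:random} gives the details and derives Theorem~\ref{thm:random}.

\section{Concluding Remarks}

The two halves of the proof explain the constant $(n-1)/2$ in two ways. A party has $n-1$ accounts, each of size at most $1/2$. An adversary makes progress as long as two surpluses are less than $1$ apart, and $n$ points at mutual distance at least $1$ span at least $n-1$.

Cembrano et al.\ ask whether the bound $(n-1)/2$ is compatible with ex-ante proportionality for $n\ge4$. For methods that remember the past votes, Theorem~\ref{thm:random} comes within a factor of $2$. We do not settle the question.

\appendix
\section*{Appendix}

\section{Proof Deferred from Section~\ref{sec:det}}\label{app:greedy}

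\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
Ledgers can be averaged and relabeled. The set of balanced vectors is therefore convex and closed under permuting coordinates.

By Lemma~\ref{lem:ledger}, there is a rounding $a$ of $y$ such that $z=s+a-y$ is balanced. Choose one that differs from $g$ in as few entries as possible, and suppose that $a\ne g$. As $a$ and $g$ have the same sum, there are $i,j$ with $a_i=g_j=1$ and $a_j=g_i=0$. Two roundings disagree at $i$ and at $j$, so $y_i$ and $y_j$ are fractional, and \eqref{eq:greedy} gives $z_i-z_j\ge1$. Hence $z-(e_i-e_j)$ lies on the segment from $z$ to $z-(z_i-z_j)(e_i-e_j)$. The latter vector is $z$ with coordinates $i$ and $j$ exchanged, so the whole segment is balanced. Thus the rounding $a-e_i+e_j$ also leads to a balanced vector and is closer to $g$, a contradiction.

The claim about the greedy method follows by induction from $s^0=0$, together with~\eqref{eq:bound}.
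\end{proof}

\section{Proofs Deferred from Section~\ref{sec:random}}\label{app:random}

\begin{proof}[Proof of Lemma~\ref{lem:difference}]
We use induction on $t$, the case $t=0$ being trivial. Write $P=A+a$ and $Q=B+b$, where $(A,a)$ and $(B,b)$ have positive probability under the joint law chosen in step $t$. Put
\[
s=\tfrac12(A-B),\qquad y=\tfrac12(a+b),\qquad z=s+a-y=\tfrac12(P-Q).
\]
Then $s$ is balanced by induction, and $a$ is a rounding of $y$. By Proposition~\ref{prop:greedy}, it suffices to show that $a$ is greedy for $s$. This means that $z_j\le z_i+1$ whenever $a_j=b_i=1$ and $a_i=b_j=0$.

Given such $i$ and $j$, move a small probability $\eta>0$ from $(A,a)$ to $(A,a+e_i-e_j)$, and the same probability from $(B,b)$ to $(B,b-e_i+e_j)$. The entries $v^t_i$ and $v^t_j$ are fractional because $a$ and $b$ disagree there, so both new allocations are roundings of $v^t$. The law of the first component and the mean of the second are unchanged, so the new joint law is feasible. The objective changes by
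\[
\eta\big(2(P_i-P_j)+2\big)+\eta\big(2(Q_j-Q_i)+2\big)=4\eta\,(z_i-z_j+1).
\]
By minimality this is nonnegative, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $r=\max\{1,n-2\}$ and use the minimum-variance method. By Lemma~\ref{lem:difference} and \eqref{eq:bound}, any two possible values of $A^t_i$ differ by at most $n-1$, and by less if $n\ge3$. They are integers, so they differ by at most $r$. Since $\EE[A^t_i]=V^t_i$, every possible value $c$ satisfies
\[
|c-V^t_i|\le\EE|c-A^t_i|\le r\cdot\Pr[A^t_i\ne c]<r.
\]

For $n\le3$, this is global quota. In that case $A^t-\lfloor V^t\rfloor$ is a $0/1$ vector whose mean and number of ones are determined by $V^t$. It has at most one $1$ or at most one $0$, so its mean determines its law (compare \cite[Lemma~3]{He}). Hence $\mu$ is a function of $V^{t-1}$, and the distribution used in step $t$ depends only on $(V^{t-1},A^{t-1},v^t)$.

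For $n\ge4$, take any randomized method and run the adversary of Theorem~\ref{thm:main}(ii) with $\alpha=1$, following in each step an allocation that has positive probability. After finitely many steps, this produces a fixed vote sequence on which global quota fails with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFGGP}
M.~Adler, P.~Berenbrink, T.~Friedetzky, L.~A. Goldberg, P.~Goldberg, and M.~Paterson.
A proportionate fair scheduling rule with good worst-case performance.
In \emph{Proc.\ SPAA}, 2003.

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: A new method of constructing algorithms with proven performance guarantee.
\emph{Journal of Combinatorial Optimization}, 8:307--328, 2004.

\bibitem{AANRSW}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts.
Fairness in scheduling.
\emph{Journal of Algorithms}, 29(2):306--357, 1998.

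\bibitem{BY}
M.~L. Balinski and H.~P. Young.
\emph{Fair Representation: Meeting the Ideal of One Man, One Vote}.
Brookings Institution Press, second edition, 2001.

\bibitem{BPSS}
N.~Bansal, M.~Prabhu, S.~Singla, and S.~M. Sundaram.
The cube-root phenomenon in online carpooling.
arXiv:2609.21348, 2026.

\bibitem{CCGV}
J.~Cembrano, J.~Correa, S.~M. Griesbach, and V.~Verdugo.
Online proportional apportionment.
arXiv:2510.14752, 2025.

\bibitem{CNPTW}
D.~Coppersmith, T.~Nowicki, G.~Paleologo, C.~Tresser, and C.~W. Wu.
The optimality of the online greedy algorithm in carpool and chairman assignment problems.
\emph{ACM Transactions on Algorithms}, 7(3), 2011.

\bibitem{DT}
J.-C. Deville and Y.~Till\'e.
Unequal probability sampling without replacement through a splitting method.
\emph{Biometrika}, 85(1):89--101, 1998.

\bibitem{FW}
R.~Fagin and J.~H. Williams.
A fair carpool scheduling algorithm.
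\emph{IBM Journal of Research and Development}, 27(2):133--139, 1983.

\bibitem{Gri}
G.~Grimmett.
Stochastic apportionment.
\emph{American Mathematical Monthly}, 111(4):299--307, 2004.

\bibitem{He}
C.~He.
A note on lossless online rounding for unit-job reservations.
arXiv:2612.31276, 2026.

\bibitem{LR}
S.~Liu and V.~Reis.
Weighted chairman assignment and flow-time scheduling.
In \emph{Proc.\ ITCS}, 2026. arXiv:2511.18546.

\bibitem{MF}
S.~Mneimneh and S.~Farhat.
The offline carpool problem revisited.
In \emph{Proc.\ MFCS}, 2015.

\bibitem{NSW}
J.~Naor, A.~Srinivasan, and D.~Wajc.
Online dependent rounding schemes for bipartite matchings, with applications.
In \emph{Proc.\ SODA}, 2025.

\bibitem{Naor}
M.~Naor.
Fairness in carpooling: Answer and references.
\url{https://www.wisdom.weizmann.ac.il/~naor/PUZZLES/carpool_sol.html}.

\bibitem{Sri}
A.~Srinivasan.
Distributions on level-sets with applications to approximation algorithms.
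In \emph{Proc.\ FOCS}, 2001.

\end{thebibliography}

\end{document}
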